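\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The elliptic log log theorem without iteration]{A proof without iteration of the elliptic log log theorem of Logunov and Papazov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the log log theorem of Logunov and Papazov by applying the three balls inequality once, next to the maximum point of an explicit function. The two parts of the theorem are proved together, and the bound comes out in closed form.
\end{abstract}

\maketitle

\section{Introduction.}

Let $u$ be harmonic in the unit ball of $\R^3$, and suppose that $|u(x)|\le e^{1/|x_3|}$. This hypothesis says nothing on the equatorial disc. Where in the ball can $u$ be large? The answer is that large values occur only near the sphere: once $|u(x)|$ exceeds an absolute constant,
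\[
1-|x|\le \frac{\mathrm{const}}{\log|u(x)|}.
\]
In this note we show that estimates of this kind can be obtained by examining $u$ near one well-chosen point. Throughout, $\log^+s=\log\max(s,1)$.

The subject goes back to Carleman \cite{C}. The basic local result is due to Levinson \cite{Le} and Sj\"oberg \cite{S}. We state it for arbitrary measurable majorants, as proved by Domar.

\begin{theorem}[\cite{D1,K}]
Let $M>0$ be measurable on $(-1,1)$, and let $\log^+\log^+M$ be integrable. Then the holomorphic functions $f$ in the square $(-1,1)^2$ with $|f(x+iy)|\le M(y)$ are uniformly bounded on each compact subset of the square.
\end{theorem}

For monotone majorants the integral condition cannot be weakened \cite{Be}. Other proofs and related theorems are discussed in \cite{D2,K,Rash}.

Domar moves from a point where $|f|$ is large to a nearby point where it is much larger, repeats this indefinitely, and adds up the lengths of the steps. Logunov \cite{L} reduced the case of harmonic functions in $\R^n$, with a monotone majorant, to the planar theorem. Logunov and Papazov \cite{LP} then found that Domar's step can be made with the three balls inequality in place of the subharmonicity of $\log|f|$. This gave a log log theorem for elliptic equations, which is the result we reprove.

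Two recent papers return to Domar's theorems on subharmonic functions. Bello and Yakubovich \cite{BY} follow his iteration to get explicit bounds. Ransford \cite{Ra} gives a new proof, also with explicit bounds, by iterating a functional inequality for the suprema over an exhaustion of the domain.

Each of these arguments rests on an infinite iteration. We instead maximize the function
\[
z\mapsto \dist(z,\partial\Omega)-\Lambda\int_{-1}^1\log^+\frac{4\log^+M(y)}{\log|u(z)|}\,dy ,
\]
where $\Lambda$ is a constant. One application of the three balls inequality shows that this function cannot have a positive maximum on the set where $|u|$ is large, and the theorem follows. The proof needs no sequence of points or of domains, no conversion of the log log integral into a series, and no rearrangement or smoothing of $M$. It also avoids the lemma on changing the radii in the three balls inequality, which is used in \cite{LP} for the second part of the theorem.

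Several ingredients are borrowed. Working at the scale given by the length of the set where $M$ is large is Domar's idea, and using the three balls inequality at that scale is the idea of \cite{LP}. An integral of the above form, written for the decreasing rearrangement, appears in \cite{Ra} together with the analogue of our inequality \eqref{eq:drop}. Replacing an iteration by a penalized extremum is familiar from the theorems of Ekeland \cite{E} and Caristi \cite{Ca}, and maximizing against the distance to the boundary is familiar from Zalcman's lemma \cite{Z}. What we add is the observation that this integral, evaluated at $\log|u(z)|$, is the right penalty. None of the cited results is used in the proof.

\section{Three balls inequality.}

Let $\Omega\subset\R^n$ be a bounded domain and let $P$ be a differential operator. As in \cite{LP}, solutions of $Pu=0$ are continuous functions in $\Omega$. Balls are open, and $kB$ is the dilate of a ball $B$ by the factor $k$ about its center.

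The equation $Pu=0$ satisfies the \emph{three balls inequality} in $\Omega$ if there are $C>0$ and $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:3b}
\sup_B|u|\le C\Big(\sup_{\frac12B}|u|\Big)^{\alpha}\Big(\sup_{2B}|u|\Big)^{1-\alpha}
\end{equation}
for all solutions $u$ and all balls $B$ with $2B\subset\Omega$. The Laplace equation is an example \cite{KM}. Further examples, of second and higher order, are listed in \cite[Section 2]{LP}.

\section{Inequality for wild sets.}

We write $|\cdot|$ for Lebesgue measure, both in $\R^n$ and on the line. The equation $Pu=0$ satisfies the \emph{inequality for wild sets} in $\Omega$ if there are $C>0$ and $c,\alpha\in(0,1)$ such that
\begin{equation}\label{eq:wild}
\sup_B|u|\le C\Big(\sup_{S}|u|\Big)^{\alpha}\Big(\sup_{2B}|u|\Big)^{1-\alpha}
\end{equation}
for all solutions $u$, all balls $B$ with $2B\subset\Omega$, and all measurable $S\subset B$ with $|S|>c|B|$. (For $c\ge1$ there would be no such $S$.) This is the property called SQUCP in \cite{LP}. It holds for $\operatorname{div}(A\nabla u)=0$ when the matrix $A$ is symmetric, uniformly elliptic and Lipschitz \cite{LM}.

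\section*{Main result.}

Points of $\R^n$ are written as $z=(x,y)$, with $x\in\R^{n-1}$ and $y\in\R$. Given a majorant $M$, put
\[
I(t)=\int_{-1}^1\log^+\frac{4\log^+M(y)}{t}\,dy,\qquad t>0 .
\]

\begin{theorem*}
Let $\Omega$ be a domain contained in the unit ball of $\R^n$, and let $M\colon(-1,1)\to(0,\infty]$ be measurable with
\[
\int_{-1}^1\log^+\log^+M(y)\,dy<\infty .
\]
Denote by $L_M$ the set of solutions of $Pu=0$ in $\Omega$ such that $|u(x,y)|\le M(y)$. Assume one of the following.
\begin{enumerate}
\item[A)] The inequality for wild sets \eqref{eq:wild} holds.
\item[B)] The three balls inequality \eqref{eq:3b} holds, and $M$ is even and nonincreasing on $(0,1)$.
\end{enumerate}
Then $L_M$ is uniformly bounded on each compact subset of $\Omega$.

More precisely, there are $\Lambda,t_0>0$, depending only on $n$ and on the constants in the assumed inequality, such that every $u\in L_M$ satisfies
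\begin{equation}\label{eq:main}
\dist(z,\partial\Omega)\le\Lambda\, I\big(\log|u(z)|\big)\qquad\text{whenever }\ \log|u(z)|\ge t_0 .
\end{equation}
\end{theorem*}

The uniform boundedness statement is the main theorem of \cite{LP}. As an illustration of \eqref{eq:main}, take $M(y)=e^{1/|y|}$. Then $I(t)\le 8/t$, and we get the estimate in the first paragraph of the introduction.

\section{The proof of the main result.}

By dominated convergence, $I$ is finite, continuous and nonincreasing, and $I(t)\to0$ as $t\to\infty$. Given a compact set $K\subset\Omega$, choose $T\ge t_0$ with $\Lambda I(T)<\dist(K,\partial\Omega)$. Then \eqref{eq:main} gives $|u|<e^T$ on $K$ for all $u\in L_M$. So it is enough to prove \eqref{eq:main}.

Let $\omega_k$ be the volume of the unit ball of $\R^k$. In case A) fix $\kappa$ with $\omega_{n-1}/(\kappa\omega_n)<1-c$, and in case B) take $\kappa=2$. Put
\[
q=1+\frac\alpha2,\qquad \Lambda=\frac{3\kappa}{\log q},\qquad t_0=1+\frac{2\log^+C}{\alpha^2}.
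\]

\medskip
\emph{The point.} Let $u\in L_M$ and $d(z)=\dist(z,\partial\Omega)$. On the relatively closed set $X=\{z\in\Omega:\log|u(z)|\ge t_0\}$ consider the continuous function
\[
\Phi(z)=d(z)-\Lambda I\big(\log|u(z)|\big).
\]
Suppose that \eqref{eq:main} fails, that is, $\Phi$ is positive somewhere. Since $\Phi\le d$ and the sets $X\cap\{d\ge\varepsilon\}$, $\varepsilon>0$, are compact, $\Phi$ attains a positive maximum at some point $p=(x_0,y_0)\in X$. Put
\[
t=\log|u(p)|,\qquad E=\{y\in(-1,1):\log M(y)>t/2\},\qquad \rho=\kappa|E| .
\]
As $\log|u|>t/2$ near $p$, the set $E$ contains a neighborhood of $y_0$. In particular $\rho>0$.

\medskip
\emph{The bound near $p$.} For $y\in E$ we have $4\log M(y)>qt$. So replacing $t$ by $qt$ lowers the integrand of $I$ by exactly $\log q$ almost everywhere on $E$, and raises it nowhere. Hence
\begin{equation}\label{eq:drop}
\Lambda I(t)-\Lambda I(qt)\ge\Lambda|E|\log q=3\rho .
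\end{equation}
Since $\Phi(p)>0$, this gives $d(p)>\Lambda I(t)\ge3\rho$, so the ball $B_{3\rho}(p)$ lies in $\Omega$. Moreover,
\begin{equation}\label{eq:near}
|u|<e^{qt}\quad\text{in } B_{3\rho}(p).
\end{equation}
Indeed, a point $z\in B_{3\rho}(p)$ with $\log|u(z)|\ge qt$ would belong to $X$, and by \eqref{eq:drop} it would satisfy
\[
\Phi(z)>d(p)-3\rho-\Lambda I(qt)\ge d(p)-\Lambda I(t)=\Phi(p).
\]

\medskip
\emph{The ball.} Let $B$ be the ball with center $(x_0,y_0+\rho)$ and radius $\rho$. Then $p\in\overline B$ and $2B\subset B_{3\rho}(p)$. On the set
\[
S=\{(x,y)\in B: y\notin E\}
\]
we have $|u(x,y)|\le M(y)\le e^{t/2}$.

In case A), Fubini's theorem gives
\[
|B\setminus S|\le\omega_{n-1}\rho^{n-1}|E|=\frac{\omega_{n-1}}{\kappa\omega_n}|B|<(1-c)|B|,
\]
so $|S|>c|B|$. In case B), the set $E$ lies in $[-|E|/2,|E|/2]$ and contains $y_0$, while $y>y_0+|E|$ throughout $\frac12B$. So $\frac12B\subset S$.

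In either case the assumed inequality, together with \eqref{eq:near}, yields
\[
e^t\le\sup_B|u|\le C\,e^{\alpha t/2}\,e^{(1-\alpha)qt}=C\,e^{t-\alpha^2t/2}.
\]
Thus $t\le2\alpha^{-2}\log C<t_0$, which contradicts $p\in X$. \qed

\begin{remark}
The equation entered only through the continuity of $u$ and one use of \eqref{eq:3b} or \eqref{eq:wild}, so $P$ may be nonlinear and $u$ may be vector-valued. In case B) we used only that the diameter of $E$ is at most $|E|$. Hence that case also covers majorants that increase up to some point and decrease after it, without any symmetry.
\end{remark}

\end{document}
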